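# Ghost-Free and Radially Stable Casimir Wormholes in Brans-Dicke Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brans-Dicke (BD) theory is known to admit wormholes with the Casimir density $\rho=\lambda/r^4$ that obey the weak energy condition. The known solutions need a ghost, have no asymptotically flat end, and have been tested only for hydrostatic equilibrium. We remove these three restrictions. In the ghost-free sector, $\phi>0$ and $\omega>-3/2$, we prove that a regular wormhole with this density ($\lambda>0$), obeying the null energy condition, exists for some potential if and only if $\omega\le-9/8$. For every such $\omega$ we construct a geodesically complete solution by quadratures. Its source is conserved and traceless and satisfies all four pointwise energy conditions. One end is asymptotically flat, with positive mass and finite Newton constant. At the other end $\phi\to0$, which is unavoidable. We prove that these wormholes are linearly stable under spherical perturbations. For $\rho=\lambda/r^6$ we also give ghost-free solutions with two asymptotically flat ends in closed form.

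## 1 Introduction

A static traversable wormhole in general relativity needs matter that violates the null energy condition (NEC) [1]. The classical examples use a ghost scalar [2], and they are unstable both with and without charge [3]. The Casimir effect was proposed early as a more realistic source [4]. Garattini [5] obtained an explicit wormhole by identifying the plate separation with the areal radius, so that $\rho\propto r^{-4}$. This model has since been solved for a general linear equation of state [6] and extended to higher-curvature gravity [7].

In BD theory [8] the scalar can hold a throat open while the matter obeys the energy conditions [9,10]. The theory is ghost-free when $\phi>0$ and $\omega>-3/2$. Asymptotically flat wormholes obeying the NEC are then impossible if $\phi$ has a finite positive limit at both ends [11,12].

Three ways around this theorem have been studied. The vacuum solutions with $-3/2<\omega\le-4/3$ [13] have either a naked singularity or a far end where the lapse diverges, which massive particles cannot reach [14]. Solutions continued through $\phi=0$ can be radially stable when charged (see [15] and references therein), but the graviton is a ghost where $\phi<0$ [14]. Finally, an extreme black hole can be mapped to a wormhole in specially designed scalar-tensor theories [11,16].

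Ziaie and Mehdizadeh [17] introduced Casimir energy into BD theory with a potential. For $\rho=\lambda/r^4$ they found two exact families, some members of which satisfy the NEC and, for $\lambda>0$, the weak energy condition (WEC). Both families have $\phi\propto r^{-2}$, and neither is asymptotically flat. We shall see that this form of $\phi$ is compatible with the NEC only if $(2\omega+3)\phi<0$, that is, only with a ghost. Their stability test is the Tolman-Oppenheimer-Volkoff (TOV) equation, which holds for every static solution and so does not control perturbations.

Here we determine when the ghost can be dispensed with, and we solve the radial perturbation problem. We call a smooth static spherically symmetric solution on $\mathbb R^2\times S^2$ a *regular wormhole* if

- it is geodesically complete and $r\to\infty$ at both ends;
- $\phi>0$, and the curvature and the gravitating density $\rho/\phi$ are bounded.

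The last requirement is met by the $r^{-4}$ solutions of [17], which have $\rho/\phi\propto r^{-2}$.

**Theorem.** *Let $\lambda>0$ and $\omega>-3/2$.*

*(a) If $\omega>-9/8$, no regular wormhole with $\rho=\lambda/r^4$ obeys the NEC, whatever the potential and the pressures.*

*(b) If $\omega\le-9/8$, then for every $\phi_\infty>0$ there are a $C^2$ potential, bounded below, and a regular wormhole with the Casimir source (3.1). It has a single throat and a bounded redshift function. One end is asymptotically flat with positive mass, and there $\phi$ tends to $\phi_\infty$, a nondegenerate local minimum of the potential.*

*(c) The wormholes in (b) can be chosen linearly stable under spherical perturbations. The conserved energy of the perturbations is positive definite and bounds them for all time, as stated in (3.31).*

To our knowledge these are the first ghost-free BD wormholes that are complete, obey the energy conditions and are shown to be radially stable.

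Section 2 collects the field equations. In Sec. 3 we specify the source, prove (a) in Sec. 3.1, and give solutions with zero redshift function in Sec. 3.2. Parts (b) and (c) are proved in Secs. 3.3 and 3.4. Section 4 discusses the limits of the results. We set $\hbar=c=1$.

## 2 Brans-Dicke Theory in the Jordan and Einstein Frames

The Jordan-frame action is

$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[\phi\mathcal R-\frac\omega\phi(\nabla\phi)^2-V(\phi)\Big]+S_m ,\tag{2.1}$$

with field equations

$$\phi G_{\mu\nu}=8\pi T_{\mu\nu}+\frac\omega\phi\Big[\nabla_\mu\phi\nabla_\nu\phi-\tfrac12g_{\mu\nu}(\nabla\phi)^2\Big]+\nabla_\mu\nabla_\nu\phi-g_{\mu\nu}\Box\phi-\tfrac12Vg_{\mu\nu},\tag{2.2}$$

$$(2\omega+3)\Box\phi=8\pi T+\phi V_\phi-2V.\tag{2.3}$$

Where $\nabla\phi\neq0$, Eq. (2.3) follows from (2.2) and $\nabla^\mu T_{\mu\nu}=0$. Matter moves in the metric $g$, and all statements about throats and completeness refer to $g$.

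For the calculations we also use the Einstein frame. With $\kappa=\sqrt{2\omega+3}$ and $q=\sqrt{8\pi\lambda}$, put

$$\tilde g=\frac{\phi}{q^2}\,g,\qquad \psi=\frac\kappa2\ln\frac{\phi}{\phi_\infty},\qquad U(\psi)=\frac{q^2V}{2\phi^2}.\tag{2.4}$$

For traceless matter the field equations become

$$\tilde G_{\mu\nu}=\frac{8\pi}{\phi}T_{\mu\nu}+2\partial_\mu\psi\,\partial_\nu\psi-\tilde g_{\mu\nu}\big[(\tilde\nabla\psi)^2+U\big],\qquad \tilde\Box\psi=\tfrac12U_\psi .\tag{2.5}$$

## 3 Wormhole Configurations

Between flat plates with unit normal $n$, the vacuum stress of a conformal field is $\rho(4n_\mu n_\nu-g_{\mu\nu})$, where $\rho$ varies as the inverse fourth power of the gap [18]. It is positive for mixed boundary conditions, the repulsive case of [17].

The gap is proportional to $r$ when the plates contain the radial direction, as in a thin wedge [19]. Then $n$ is tangent to the spheres, and averaging over its direction gives

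$$\rho=\frac{\lambda}{r^4},\qquad p_r=-\rho,\qquad p_t=\rho .\tag{3.1}$$

This tensor is traceless, and it is conserved in every spherically symmetric metric. For $\lambda>0$ it obeys the null, weak, strong and dominant energy conditions. It has the form of a Coulomb stress, so our results for (3.1) also apply to BD-Maxwell theory.

We write the line element as

$$ds^2=-e^{2\Phi}dt^2+dl^2+r^2d\Omega^2,\tag{3.2}$$

with shape function $b=r(1-r_l^2)$. Let a prime denote $d/dx$, where $dx=e^\Phi dl$. Then $x$ is an affine parameter on radial null geodesics, whose tangent we call $k$. Put

$$\beta=\ln r,\qquad I=-\ln|\phi r^2|,\qquad B=e^{2\Phi}/r^2 .$$

Two combinations of (2.2) do not contain $V$:

$$\frac{8\pi}{\phi}T_{\mu\nu}k^\mu k^\nu=-\frac{2r''}{r}-\frac{\phi''}{\phi}-\omega\frac{\phi'^2}{\phi^2}=I''-2\beta'^2-(1+\omega)(I'+2\beta')^2,\tag{3.3}$$

$$(\phi r^4B')'=16\pi r^2(\rho+p_t)-2\phi .\tag{3.4}$$

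The conservation law is

$$p_r'+\Phi'(\rho+p_r)+2\beta'(p_r-p_t)=0 .\tag{3.5}$$

If $\phi\propto r^{-2}$, then $I$ is constant and (3.3) gives $8\pi T_{\mu\nu}k^\mu k^\nu=-2(2\omega+3)\phi\beta'^2$. This is why the solutions of [17] need a ghost to satisfy the NEC.

The other orientation of the plates, with $p_r=3\rho$ and $p_t=-\rho$, was suggested in [17] for future study. It is incompatible with $\rho=\lambda/r^4$ for every potential. Indeed, (3.5) would make $B$ constant, and (3.4) would then give $\phi=0$.

### 3.1 A bound on the coupling parameter

Focusing theorems in the Jordan frame are known for $\omega\ge-1$ [20]. A bound on $\rho/\phi$ allows us to go below this value. We treat the general law $\rho=\lambda/r^m$.

**Proposition 1.** *Let $m>2$ and $\omega>-1-2/m^2$. Suppose that a radial null geodesic is defined for all $x\ge0$, that the NEC holds on it, and that $\phi r^m$ is bounded below on it by a positive constant. Then $I'(0)\le0$.*

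*Proof.* Choose $a$ with $\max(0,-1-\omega)\le a<2/m^2$. By (3.3),

$$I''\ge2\beta'^2-a(I'+2\beta')^2 .\tag{3.6}$$

Assume $I'(0)>0$. While $I'>0$, the right side equals $I'^2H(\beta'/I')$, where $H(y)=2y^2-a(1+2y)^2$. Since $a<1/2$, the function $H$ is convex and bounded below. Hence $(1/I')'\le-\min H$, so $I'$ stays positive for all $x\ge0$. This step needs only $\omega>-3/2$.

The graph of $H$ lies above its tangent at $y_0=1/(m-2)$. The value and slope there are

$$H_0=\frac{2-am^2}{(m-2)^2}>0,\qquad H_1=\frac{4(1-am)}{m-2}>0 .$$

Since $\beta-y_0I=y_0\ln(\phi r^m)$, we obtain

$$(\ln I')'\ge H_0I'+H_1y_0\big[\ln(\phi r^m)\big]'.$$

Integrating and using the lower bound on $\phi r^m$ gives $I'\ge c\,e^{H_0I}$ with $c>0$. Thus $(e^{-H_0I})'\le-cH_0$, and $e^{-H_0I}$ becomes negative at finite $x$. This is impossible. ∎

In a regular wormhole with $\rho=\lambda/r^m$, the radial null geodesics are complete and $\phi r^m$ is bounded below. If $\omega>-1-2/m^2$, we may apply the proposition at every point and in both directions. This gives $I'\equiv0$, and then (3.6) gives $\beta'\equiv0$, contradicting $r\to\infty$. The NEC therefore requires

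$$\omega\le-1-\frac2{m^2}.\tag{3.7}$$

For $m=4$ this is $\omega\le-9/8$, which proves part (a).

The same argument fixes the character of one end. In any ghost-free regular wormhole obeying the NEC, (3.6) shows that $I'\not\equiv0$. Orient $x$ so that $I'>0$ at some point. Then $\phi r^2$ decreases from there on. If its limit were positive, Proposition 1 with $m$ close to 2 would give a contradiction. Hence

$$\phi r^2\to0\quad\text{at one end.}\tag{3.8}$$

For the source (3.1) this end cannot be asymptotically flat, in line with [11]. Flatness would give $r/x\to1$ and $x^3B'\to-2$, so that $\phi r^4B'=o(1/x)$. But integrating (3.4) from infinity would then give $\phi r^4B'\sim-32\pi\lambda/x$. A single flat end, as in part (b), is therefore the most this source allows.

### 3.2 Solutions with $\Phi=0$

With a steeper law both ends can be flat. We take $m=6$, a case also considered in [17], and follow [10,17] in setting $\Phi=0$ and prescribing the scalar. The remaining component of (2.2) is

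$$8\pi\rho=\phi\,\frac{1-r'^2-2rr''}{r^2}-\frac{\omega\phi'^2}{2\phi}-\phi''-\frac{2r'\phi'}{r}-\frac V2 .\tag{3.9}$$

Let $\xi=(r_0/r)^j$ and choose

$$b=r\xi,\qquad \phi=\phi_0\Big(\frac{r_0}r\Big)^4,\qquad \omega=-\frac54-\frac\Gamma{16},\qquad V=\frac{\phi}{r^2}\Big[(6+2j-\Gamma)\xi-\frac{20+\Gamma}3\Big].\tag{3.10}$$

Thus $V$ is a combination of $\phi^{3/2}$ and $\phi^{(6+j)/4}$. With $r'^2=1-\xi$ and $r''=j\xi/2r$, Eqs. (3.3), (3.4) and (3.9) give

$$\big(\rho,\ \rho+p_r,\ \rho+p_t\big)=\frac{\phi}{8\pi r^2}\Big(\tfrac23(\Gamma+2),\ \ j\xi+\Gamma(1-\xi),\ \ (1-\tfrac j2)\xi+4(1-\xi)\Big).\tag{3.11}$$

The density is exactly $\lambda/r^6$. The conservation law (3.5) reduces to $\Gamma=(j^2+3j-6)/(j+4)$.

For $(\sqrt{33}-3)/2\le j\le2$ we have $0\le\Gamma\le2/3$. With $\phi_0>0$, all entries of (3.11) are then non-negative. We thus have ghost-free regular wormholes, obeying the WEC and with two asymptotically flat ends, for every $\omega\in[-31/24,-5/4]$. The member with $j=2$ has the Ellis metric $b=r_0^2/r$. We make no stability claim for this family.

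### 3.3 Solutions with $\Phi\neq0$

We return to the source (3.1) and use the Einstein-frame radius $R=\sqrt\phi\,r/q$ as a coordinate. Allowing for time dependence, write

$$\tilde g=-E^2\mu\,dt^2+\frac{dR^2}\mu+R^2d\Omega^2,\qquad D=R\,\partial_R,\qquad P(R,\psi)=1-R^{-2}-R^2U(\psi).$$

Equations (2.5) become

$$D\ln E=(D\psi)^2+\Big(\frac{R\psi_t}{E\mu}\Big)^2,\qquad D\mu=P-\mu-\mu D\ln E,\qquad \mu_t=-2\mu\,\psi_t\,D\psi,\tag{3.12}$$

$$\frac{R^2}E\,\partial_t\Big(\frac{\psi_t}{E\mu}\Big)=\mu D^2\psi+PD\psi+\tfrac12P_\psi .\tag{3.13}$$

The angular equation follows from the Bianchi identity.

**Reduction to quadratures.** For static fields put $f=D\psi$. Then $D\ln E=f^2$ and $B=E^2\mu/R^2$, and (3.13) reads

$$\mu Df+Pf+\tfrac12P_\psi=0 .\tag{3.14}$$

Define

$$F=\frac{R^4B_R}E=RE\,(D\mu+2\mu f^2-2\mu)=RE\,(P+\mu f^2-3\mu).\tag{3.15}$$

Along a solution $DP=fP_\psi+2P-2+4R^{-2}$. Differentiating the last form of (3.15) therefore gives

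$$F_R/E=4R^{-2}-2+2f\big(\mu Df+Pf+\tfrac12P_\psi\big).$$

For $f>0$, Eq. (3.14) is thus equivalent to $F_R=E(4R^{-2}-2)$. We obtain a solution from a positive profile $f(R)$ by setting

$$\ln E=\int\frac{f^2}R\,dR,\quad \psi=-\int_R^\infty\frac fR\,dR,\quad F=\int_0^RE\Big(\frac4{R^2}-2\Big)dR,\quad B=\int_0^R\frac{EF}{R^4}\,dR .\tag{3.16}$$

The second equation in (3.12) then defines $U$, which is a function of $\psi$ because $\psi$ is monotonic. This is the usual inverse method for scalar fields [21]. The Jordan-frame solution is

$$ds^2=r^2\Big[-B\,dt^2+\frac{E^2dR^2}{BR^4}+d\Omega^2\Big],\qquad \phi=\phi_\infty e^{2\psi/\kappa},\qquad r=\frac{qR}{\sqrt\phi}.\tag{3.17}$$

**The inner region.** The function $\nu/(\nu-1)^2$ decreases from $3/4$ to $0$ on $\nu\ge3$. So each $\omega\in(-3/2,-9/8]$ determines a unique $\nu\ge3$ through

$$2\omega+3=\frac{\nu}{(\nu-1)^2}.\tag{3.18}$$

Take $f=\sqrt\nu$ for $R\le R_1$, with $R_1$ to be chosen. In this region

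$$E=R^\nu,\qquad F=\frac{4R^{\nu-1}}{\nu-1}-\frac{2R^{\nu+1}}{\nu+1},\qquad B=\frac{R^{2\nu-4}}{\nu-1}\Big[\frac2{\nu-2}-\frac{R^2}{\nu+1}\Big],\tag{3.19}$$

$$U=\frac{\nu}{(\nu-1)R^2}-\frac{\nu}{(\nu-2)R^4}.$$

Stability will be governed by the function

$$\Delta=\frac2{R^2}-1-\frac{F^2}{4BR^4}.\tag{3.20}$$

From (3.19),

$$\Big[\frac2{\nu-2}-\frac{R^2}{\nu+1}\Big]R^2\Delta=\frac4{(\nu-1)(\nu-2)}-\frac{6R^2}{(\nu-2)(\nu+1)}+\frac{2R^4}{(\nu+1)^2}.$$

The right side decreases on $0\le R\le1$. At $R=1$ it equals

$$\frac{2(\nu+7)}{(\nu-1)(\nu-2)(\nu+1)^2}>0 .$$

Hence $R^2\Delta$ has a positive lower bound on $(0,R_1]$ if $R_1$ exceeds 1 only slightly.

**The outer region.** A flat end requires $B(\infty)=0$. Consider first the step profile in which $E$ equals a constant $J$ for $R>R_1$. Let $B_1,F_1>0$ be the values of (3.19) at $R_1$. Then (3.16) gives

$$B(\infty)=h(J)\equiv B_1+\frac{F_1}{3R_1^3}J-\frac{R_1^2-1}{3R_1^4}J^2 .\tag{3.21}$$

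Fix $R_1>1$ so close to 1 that the bound on $R^2\Delta$ holds and $h(R_1^\nu)>0$. Then $h$ changes sign at a single positive value $J_0=R_1^\nu e^{\alpha_0}$, and $\alpha_0>0$.

We now smooth the step. Let $\Theta(s)$ be smooth and non-increasing, with $\Theta=1$ for $s\le0$ and $\Theta=e^{-s}$ for $s\ge1$. For $\alpha>0$ and $0<\epsilon<1$ set

$$f^2=\nu\,\Theta(s)-\frac{\alpha R}\epsilon\,\frac{d\Theta}{ds},\qquad s=\frac{R-R_1}\epsilon .\tag{3.22}$$

This profile is smooth and positive. For $R\ge R_1$ it gives

$$\ln E=\nu\ln R_1+\nu\int_{R_1}^R\Theta\,\frac{dR}R+\alpha(1-\Theta).\tag{3.23}$$

As $\epsilon\to0$, $E$ remains bounded and tends to $R_1^\nu e^\alpha$ for $R>R_1$. By dominated convergence, $B(\infty)$ is continuous in $\alpha$ and tends to $h(R_1^\nu e^\alpha)$. The intermediate value theorem gives, for all small $\epsilon$, a value $\alpha(\epsilon)\to\alpha_0$ for which $B(\infty)=0$. We fix this value.

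The function $F$ rises from zero until $R=\sqrt2$ and then falls to $-\infty$. So $B$ first increases from zero and then decreases to zero. Hence $B>0$ everywhere, and (3.17) is smooth on $0<R<\infty$. The same sign argument applies to the step profile with $J=J_0$.

**The throat.** We have $D\ln r=1-f/\kappa$. For $s\le1$, $f^2\ge\nu/e>3/4\ge\kappa^2$. For $s\ge1$, $f^2=(\nu+\alpha R/\epsilon)e^{-s}$ decreases to zero, with

$$\partial_R\ln f^2\le\frac1R-\frac1\epsilon<0 .\tag{3.24}$$

So $r$ has exactly one critical point, a nondegenerate minimum. This is the throat, and it satisfies the flare-out condition.

**The flat end.** As $R\to\infty$, $\psi$ and $E-E_\infty$ decay exponentially, together with their derivatives. Up to exponentially small terms, (3.16) gives

$$\mu=1-\frac{2M}R+\frac1{R^2},\qquad M=\frac1{6E_\infty}\int_0^\infty\Big[\frac{4E}{R^2}+2(E_\infty-E)\Big]dR>0 .\tag{3.25}$$

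The Jordan metric is therefore asymptotically Reissner-Nordström with positive mass, and $\phi\to\phi_\infty$.

**The far end.** For $R\le R_1$, Eq. (3.18) gives $\phi\propto R^{2\nu-2}$ and $r=L_0R^{2-\nu}$ with a constant $L_0$. Thus $r\to\infty$ as $R\to0$, and

$$e^{2\Phi}=\frac{L_0^2}{\nu-1}\Big[\frac2{\nu-2}-\frac{R^2}{\nu+1}\Big],\qquad dl=L_0^2e^{-\Phi}R^{2-\nu}dR,\qquad \frac\rho\phi=\frac{R^{2\nu-6}}{8\pi L_0^2}.\tag{3.26}$$

Since $\nu\ge3$, the end lies at infinite proper distance and $\rho/\phi$ is bounded. The curvature components are

$$\Phi_{ll}+\Phi_l^2,\qquad \frac{\Phi_lr_l}r,\qquad \frac{r_{ll}}r,\qquad \frac{1-r_l^2}{r^2}.$$

All are $O(R^{2\nu-6})$, because $d/dl$ equals $R^{\nu-3}D$ times a smooth bounded function. The curvature tends to zero if $\omega<-9/8$. At $\omega=-9/8$ the end is asymptotically hyperbolic.

The redshift function has finite limits at both ends, so it is bounded. The conserved energy and angular momentum then bound the affine derivatives of $t$, $l$ and the angular position on every geodesic. The spacetime is therefore geodesically complete, and massive particles of sufficient energy travel from one end to the other.

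**The potential.** The construction defines a smooth $U$ on $-\infty<\psi<0$. As $R\to0$, $V=2\phi^2U/q^2=O(R^{4\nu-8})\to0$. As $R\to\infty$, Eqs. (3.12) and (3.25) give $U\to0$, while (3.14) can be written as

$$U_\psi=\frac2{ER^2}\big(E\mu R^2\psi_R\big)_R .$$

By (3.22), $\psi_{RR}/\psi_R\to-1/(2\epsilon)$ and $\psi_{RRR}/\psi_R\to1/(4\epsilon^2)$. Hence $U_\psi\to0$ and $U_{\psi\psi}\to1/(2\epsilon^2)$.

Setting $U=\psi^2/(4\epsilon^2)$ for $\psi\ge0$ gives a $C^2$ potential $V$. It is bounded below and has a nondegenerate local minimum at $\phi_\infty$. This proves part (b).

### 3.4 Stability

A tensor of the form $\rho\,\mathrm{diag}(1,-1,1,1)$ is invariant under radial boosts, and its conservation forces $\rho r^4$ to be constant in both space and time. No sound speed or further equation of state is needed. We keep $\lambda$ and $V$ fixed.

The coordinate $R$ is regular across the throat, so we may leave it unperturbed. With $\eta=\delta\psi$ we have $\delta\phi/\phi=2\eta/\kappa$ and $\delta r/r=-\eta/\kappa$. In particular, the throat radius is free to vary.

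**The master equation.** The reduction is standard [22]. Linearizing the last two equations in (3.12) gives

$$\delta\mu=-2\mu f\eta+\frac{c_0}{RE},$$

with constant $c_0$. The second term makes $\delta\mu/\mu$ diverge like $R^{1-\nu}$ at the far end. So $c_0=0$ when the initial perturbation is bounded there. Normalizing time at the flat end, we have

$$\frac{\delta\mu}\mu=-2f\eta,\qquad \frac{\delta E}E=-2\int_R^\infty f\eta_R\,dR .\tag{3.27}$$

Linearizing (3.13) and using (3.14) then gives

$$\frac EB\,\eta_{tt}+\mathcal L\eta=0,\qquad \mathcal L\eta=-(K\eta_R)_R-E\big(\tfrac12P_{\psi\psi}+2fP_\psi+2f^2P\big)\eta ,\tag{3.28}$$

where $K=BR^4/E$ and $(K\eta_R)_R=E(\mu D^2\eta+PD\eta)$.

**An exact identity.** As in Derrick's scaling argument [23], we first evaluate $\mathcal L$ on $f$. Applying $D$ to (3.14) gives

$$\mu D^2f+(D\mu+P)Df+f^2P_\psi+f\big(2P-2+4R^{-2}\big)+\tfrac12fP_{\psi\psi}+P_\psi=0 .$$

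Eliminating $D^2f$ from $\mathcal Lf$, we find

$$\mathcal Lf/E=(D\mu)Df-(f^2-1)(P_\psi+2fP)+f\big(4R^{-2}-2\big).$$

By (3.14), $P_\psi+2fP=-2\mu Df$. With (3.15) this gives $\mathcal Lf=(Ff)_R$.

Now put $\eta_0=f\sqrt B>0$. Since $K(\sqrt B)_R=\tfrac12F\sqrt B$, we have

$$\mathcal L\eta_0=\sqrt B\,(Ff)_R-\frac1{2f}\big(f^2F\sqrt B\big)_R=\eta_0\Big(\frac{F_R}2-\frac{FB_R}{4B}\Big)=E\Delta\,\eta_0 .$$

The derivatives of $f$ have cancelled. For smooth $\eta$ of compact support, write $\eta=\eta_0u$ and $w=K\eta_0^2$. Integration by parts gives

$$Q[\eta]\equiv\int\eta\,\mathcal L\eta\,dR=\int\big(wu_R^2+E\Delta\,\eta^2\big)dR .\tag{3.29}$$

The function $\Delta$ is positive in the inner region but tends to $-1$ at the flat end. We show that for small $\epsilon$ the first term in (3.29) compensates for this.

**Uniform estimates.** Until further notice, $c$ and $C$ denote positive constants independent of small $\epsilon$.

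By (3.23), $c\le E\le C$ on $[R_1,\infty)$, and $E\to J_0$ uniformly on $[R_1+d,\infty)$ for each $d>0$. Hence $F/R$ and $R^2B=-R^2\int_R^\infty EFR^{-4}dR$ converge uniformly on $[R_1,\infty)$ to their step-profile counterparts. The limit of $R^2B$ is continuous and positive, and it tends to $J_0^2$ at infinity. So on $[R_1,\infty)$,

$$c\le R^2B\le C,\qquad |F|\le CR,\qquad cR^2\le K\le CR^2,\qquad|\Delta|\le C .$$

Moreover, $\Delta$ converges uniformly to a continuous function that is positive at $R_1$. We can therefore fix $R_3>R_2>R_1$, independent of $\epsilon$, with $\Delta\ge c$ on $[R_1,R_3]$.

Finally, $w=f^2B^2R^4/E$, where $E$ is increasing and $|B_R/B|=|EF|/(BR^4)\le C$. By (3.24), for $\epsilon<R_2-R_1$,

$$-\frac{w_R}w\ge\frac1\epsilon-C\qquad\text{on }[R_2,\infty).$$

**Positivity.** We complete a square, as in the $S$-deformation method [24]. For any Lipschitz function $\sigma$, expanding $\int w(u_R-\sigma u)^2dR\ge0$ and using $wu^2=K\eta^2$ gives

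$$Q[\eta]\ge\int\Big\{E\Delta+K\Big[\sigma\Big(-\frac{w_R}w-\sigma\Big)-\sigma_R\Big]\Big\}\eta^2dR .$$

Let $\sigma$ vanish for $R\le R_2$, be linear on $[R_2,R_3]$, and equal $\sigma_0$ for $R\ge R_3$. Fix $\sigma_0\in(0,1)$, independent of $\epsilon$, so small that $K\sigma_R\le\frac12E\Delta$ on $[R_2,R_3]$. For small $\epsilon$, the expression in braces is then

- equal to $E\Delta\ge cR^{\nu-2}$ on $(0,R_2]$;
- at least $\frac12E\Delta\ge c$ on $[R_2,R_3]$;
- at least $\sigma_0(\epsilon^{-1}-C)K-C\ge cR^2$ on $[R_3,\infty)$.

Thus $Q[\eta]\ge c\int\varpi\eta^2dR$, where $\varpi=R^{\nu-2}$ for $R\le1$ and $\varpi=R^2$ for $R\ge1$.

Now fix such an $\epsilon$, and allow the constants to depend on it. The coefficient of the undifferentiated $\eta$ in $\mathcal L\eta$ is $O(\varpi)$. Indeed, it equals $F_R=R^\nu(4R^{-2}-2)$ in the inner region and $\frac12ER^2U_{\psi\psi}+o(1)$ at the flat end. Hence $\int K\eta_R^2dR\le Q+C\int\varpi\eta^2dR$, and so

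$$Q[\eta]\ge c\int\big(K\eta_R^2+\varpi\eta^2\big)dR .\tag{3.30}$$

**Evolution.** Put $dz=E\,dR/(BR^2)$ and $\chi=R\eta$. Since $\nu\ge3$, the coordinate $z$ covers the whole real line. Equation (3.28) becomes

$$\chi_{tt}-\chi_{zz}+W\chi=0 .$$

The potential $W$ is smooth, is $O(R^{2\nu-6})$ at the far end, and has a finite limit at the flat end. So $-\partial_z^2+W$ is self-adjoint without any boundary condition. By (3.30) it is non-negative, and there is no growing mode.

Smooth compactly supported data give a global solution that has compact support at each time and conserves

$$\mathcal H=\int\frac EB\,\eta_t^2\,dR+Q[\eta].$$

Combining (3.30) with the one-dimensional Sobolev inequality and (3.27), we obtain for every $R_*>0$

$$\sup_{t\in\mathbb R}\ \sup_{R\ge R_*}\Big(\Big|\frac{\delta\phi}\phi\Big|+\Big|\frac{\delta r}r\Big|+\Big|\frac{\delta\mu}\mu\Big|+\Big|\frac{\delta E}E\Big|\Big)\le C(R_*)\sqrt{\mathcal H}.\tag{3.31}$$

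The estimate extends by density to all data of finite energy. For small $R_*$ the region $R\ge R_*$ contains the flat end, the throat and an arbitrarily long part of the far side. This proves part (c).

## 4 Concluding Remarks

We have shown that the ghost in the Casimir wormholes of [17] is a consequence of the ansatz $\phi\propto r^{-2}$. Ghost-free regular wormholes with $\rho=\lambda/r^4$, $\lambda>0$, obeying the NEC exist precisely for $-3/2<\omega\le-9/8$. This interval extends beyond the vacuum bound $-4/3$ of [13,14], and the far end is now accessible to massive particles. Throughout the interval the solutions can be chosen with one flat end, a source obeying all four energy conditions, and linear radial stability. Four points delimit these results.

*(i)* The effective gravitational coupling grows without bound at the far end, as it does in [17]. By (3.8) this cannot be avoided, and it is the reason why the theorems of [11,12] do not apply. In the Einstein frame that end is a null singularity. Extremal dilaton black holes give a familiar example of such a singularity becoming an infinite throat in another frame [25].

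*(ii)* The stability result is linear and spherical. The constant in (3.31) is not uniform as $R_*\to0$, since a wave travelling towards the far end has amplitude $\eta=\chi/R$. Nonlinear effects must eventually matter there. We do not claim nonlinear or nonspherical stability.

*(iii)* As in [5,17], the Casimir source is a phenomenological model that omits the stresses of the plates and curvature corrections to the vacuum energy. As in [17], the potential is reconstructed together with the solution. The theorem asserts that a suitable potential exists, and does not treat a potential given in advance.

*(iv)* The bound (3.7) uses the boundedness of $\rho/\phi$, and we have proved it sharp only for $m=4$. Its sharpness for other exponents remains open, as does the stability of the solutions with two flat ends in Sec. 3.2.

## References

[1] M. S. Morris and K. S. Thorne, Am. J. Phys. **56**, 395 (1988).

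[2] H. G. Ellis, J. Math. Phys. **14**, 104 (1973); K. A. Bronnikov, Acta Phys. Pol. B **4**, 251 (1973).

[3] J. A. González, F. S. Guzmán and O. Sarbach, Class. Quantum Grav. **26**, 015010 (2009); Phys. Rev. D **80**, 024023 (2009).

[4] M. S. Morris, K. S. Thorne and U. Yurtsever, Phys. Rev. Lett. **61**, 1446 (1988).

[5] R. Garattini, Eur. Phys. J. C **79**, 951 (2019).

[6] M. Cataldo, arXiv:2611.20168.

[7] M. R. Mehdizadeh and A. H. Ziaie, arXiv:2607.22876.

[8] C. Brans and R. H. Dicke, Phys. Rev. **124**, 925 (1961).

[9] A. G. Agnese and M. La Camera, Phys. Rev. D **51**, 2011 (1995); L. A. Anchordoqui, S. Perez Bergliaffa and D. F. Torres, Phys. Rev. D **55**, 5226 (1997).

[10] N. Montelongo Garcia and F. S. N. Lobo, arXiv:1106.3216.

[11] K. A. Bronnikov and A. A. Starobinsky, JETP Lett. **85**, 1 (2007).

[12] L. M. Butcher, arXiv:1503.04145.

[13] K. K. Nandi, B. Bhattacharjee, S. M. K. Alam and J. Evans, Phys. Rev. D **57**, 823 (1998).

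[14] K. A. Bronnikov, M. V. Skvortsova and A. A. Starobinsky, arXiv:1005.3262.

[15] K. A. Bronnikov, R. Ibadov, F. Y. Shaymanova and N. M. Shukurullokhon, arXiv:2607.10718.

[16] K. A. Bronnikov and M. S. Chernakova, Grav. Cosmol. **13**, 51 (2007).

[17] A. H. Ziaie and M. R. Mehdizadeh, *Casimir Wormholes in Brans-Dicke Theory*, arXiv:2406.10821.

[18] L. S. Brown and G. J. Maclay, Phys. Rev. **184**, 1272 (1969).

[19] J. S. Dowker and G. Kennedy, J. Phys. A **11**, 895 (1978).

[20] G. J. Galloway and E. Woolgar, J. Geom. Phys. **86**, 359 (2014).

[21] K. A. Bronnikov and G. N. Shikin, Grav. Cosmol. **8**, 107 (2002).

[22] K. A. Bronnikov, J. C. Fabris and A. Zhidenko, Eur. Phys. J. C **71**, 1791 (2011).

[23] G. H. Derrick, J. Math. Phys. **5**, 1252 (1964).

[24] A. Ishibashi and H. Kodama, Prog. Theor. Phys. **110**, 901 (2003).

[25] D. Garfinkle, G. T. Horowitz and A. Strominger, Phys. Rev. D **43**, 3140 (1991).
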